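\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\JM}{\mathcal{J}}
\newcommand{\rr}{\mathfrak{r}}

\title[The zero range limit of multilevel Jack processes]{A short proof of the zero range limit at the edge of multilevel Jack processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multilevel Jack process is a Markov evolution of interlacing arrays of integers, which depends on a parameter $\theta>0$. For $\theta\geq 1$, Dimitrov and Lolas showed that the gaps between the rightmost particles of its top rows converge to a stationary zero range process. We give a short proof that uses no prior asymptotic result about discrete $\beta$-ensembles. It covers every $\theta>0$ and yields convergence in total variation on bounded time intervals. The main step is a summation by parts at a random point, placed slightly to the right of the rightmost particle.
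\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}
Section \ref{S1.1} reviews earlier work and explains what is simplified here. The two theorems are stated in Section \ref{S1.2}.

\subsection{Preface}\label{S1.1}
Gorin and Shkolnikov \cite{GS1} used Jack polynomials to build a Markov chain on interlacing arrays, whose diffusive limit is the multilevel Dyson Brownian motion with $\beta=2\theta$. For $\theta\neq1$ each particle interacts with two entire rows of the array. In \cite{GS2} they found that at the edge of the multilevel Dyson Brownian motion only nearest neighbor interactions survive when the number of rows grows. Dimitrov and Lolas \cite{DL} obtained the corresponding result for the discrete chain with $\theta\geq1$. The gaps between the rightmost particles of consecutive rows become independent negative binomial variables, and they evolve as a zero range process.

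The proof in \cite{DL}, which is the only one we know of, treats the top row as a discrete $\beta$-ensemble in the sense of \cite{BGG}. It needs a law of large numbers for the empirical measure, a computation of the equilibrium measure, and $L^1$ convergence of the rescaled rightmost particle. The last of these is stated without proof as \cite[Theorem 5.4]{DL}. The dynamic statement is then reached through tightness in the Skorohod space and a martingale problem. Much more has since been learned about a single row. We mention rigidity and edge universality \cite{GH}, large deviations of the rightmost particle \cite{DD}, limit shapes for homogeneous Jack measures \cite{DGGN}, and multi-time edge moments \cite{Xu}. Such results can supply the one-row input, but they have long proofs of their own.

Our purpose is to show that this input can be obtained directly. Let $\ell_1$ be the rightmost particle of the top row. We sum by parts as in the discrete loop equation of \cite{BGG}, but at the \emph{random} point $z=\ell_1+N^{1/3}$. The equation and its derivative in $z$ give two relations between two unknown random variables, and a second moment calculation solves them. The empirical measure never appears. After this, the fixed time law follows from a first order recursion and the dynamic limit from a coupling. The only facts about the model that we import are exact statements at finite $N$, recalled in Section \ref{S2}.

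\subsection{The process and its edge limit}\label{S1.2}
Fix $\theta>0$. Let $\Y^n$ be the set of integer vectors $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$, and let $e_i$ denote the $i$-th coordinate vector. For $\lambda\in\Y^n$ and $\mu\in\Y^{n-1}$ we write $\mu\prec\lambda$ if $\lambda_1\geq\mu_1\geq\lambda_2\geq\cdots\geq\mu_{n-1}\geq\lambda_n$.

The \emph{multilevel Jack process} $X(s;N)$, $s\geq0$, is a continuous time Markov chain on arrays $X^1\prec\cdots\prec X^N$ with rows $X^n\in\Y^n$, started from the zero array. When $X^n=\lambda$ and $X^{n-1}=\mu$ (with $X^0=\varnothing$), the particle $X_i^n$ carries a clock of rate
\begin{equation}\label{rates}
\widetilde J_{(\lambda+e_i)/\lambda}(\rr_1)\,\frac{J_{(\lambda+e_i)/\mu}(1)}{J_{\lambda/\mu}(1)},
\end{equation}
which is zero unless $\mu\prec\lambda+e_i$. The notation for Jack polynomials is explained in Section \ref{S2.1}. When the clock rings, $X_i^n$ increases by $1$, and so does every $X_i^m$ with $m>n$ that was equal to it.

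Fix $k\geq1$. For $N>k$ we are interested in the vector $G^N(s)\in\mathbb{Z}_{\geq0}^k$ of gaps
$$G_i^N(s)=X_1^{N-i+1}(s;N)-X_1^{N-i}(s;N),\qquad i=1,\dots,k.$$
For $t>0$, real $y\geq0$ and $m\in\mathbb{Z}_{\geq0}$ we set
\begin{equation}\label{php}
p=\frac{\sqrt t}{1+\sqrt t},\qquad h(y)=\frac{y+\theta}{y+1},\qquad \pi(m)=(1-p)^{\theta}\,\frac{\Gamma(m+\theta)}{m!\,\Gamma(\theta)}\,p^m .
\end{equation}
The negative binomial law $\pi$ satisfies $\pi(m+1)=p\,h(m)\,\pi(m)$.

\begin{theorem}\label{T1}
Let $\theta,t>0$ and $k\geq1$, and suppose that $s_N/N\to t$. Then the law of $G^N(s_N)$ converges to $\pi^{\otimes k}$ as $N\to\infty$.
\end{theorem}

To describe the limiting dynamics, think of $q\in\mathbb{Z}_{\geq0}^k$ as piles of particles at the sites $1,\dots,k$, with an infinite pile at $0$ and a sink at $k+1$. Each of the sites $1,\dots,k+1$ draws particles from the nearest occupied site on its left.

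\begin{definition}\label{DefQ}
For $1\leq i\leq k+1$ let $\Phi_i(q)=q+e_i-e_j$. Here $j$ is the largest index in $\{1,\dots,i-1\}$ with $q_j>0$, or $j=0$ if there is none, and $e_0=e_{k+1}=0$. Let $Q(v)$, $v\geq0$, be the Markov chain with initial law $\pi^{\otimes k}$ that moves from $q$ to $\Phi_i(q)$ at rate $r_i(q)$, where
$$r_i(q)=\theta\,h(q_i)\quad\text{for }1\leq i\leq k,\qquad r_{k+1}(q)=\theta/p.$$
\end{definition}

\begin{theorem}\label{T2}
Let $\theta,t>0$ and $k\geq1$, and suppose that $s_N/N\to t$. One can couple $X(\cdot\,;N)$ with $Q$ so that for every $T>0$
$$\lim_{N\to\infty}\PP\left(G^N(s_N+v)=Q(v)\text{ for all }v\in[0,T]\right)=1.$$
In particular, $G^N(s_N+\cdot)$ converges in law to $Q$ in the Skorohod space $D([0,\infty),\mathbb{Z}_{\geq0}^k)$.
\end{theorem}

\begin{remark}
The two main theorems of \cite{DL} are the cases $\theta\geq1$, with $s_N=tN+s$ in Theorem \ref{T1} and $s_N=tN$ in Theorem \ref{T2}. The normalizing factor $(1-p)^\theta$ of $\pi$ is misprinted there as $(1-p)^{-\theta}$.
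\end{remark}

\subsection{Outline and acknowledgements}\label{S1.3}
Section \ref{S2} collects exact formulas. In Section \ref{S3} we state our one estimate on the top row, Proposition \ref{Key}, and deduce Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{S4}, and Proposition \ref{Key} in Section \ref{S5}.

Several ideas below come from earlier work. Lemma \ref{SBP} is the cancellation of residues behind Nekrasov's equation \cite[Theorem 4.1]{BGG}, and partial fractions of the type (\ref{PF1}) go back to Kerov \cite{Ker}. Loop equations are used to bound moments of the Stieltjes transform in \cite{BMP}, among other places. In Section \ref{S5.3} we match a pointwise lower bound with an expectation computed by moving the rightmost particle. This device is taken from \cite[Section 3]{GS2}, where the integration by parts is credited to Guionnet and Zeitouni, and from \cite[Section 5.3]{DL}. It also recalls the Vershik--Kerov bound for the first row of a Plancherel diagram \cite{VK}. Interlacing is used in \cite{DL} to compare adjacent rows, as it is in our Lemma \ref{Inter}. The coupling in Section \ref{S4} is the standard basic coupling \cite{Lig}. The step that we have not seen elsewhere is the use of the loop equation and its derivative at a point attached to $\ell_1$, in Section \ref{S5.2}.

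\section{Exact formulas via Jack polynomials}\label{S2}
This section recalls the standard facts about the model. None of them involves a limit.

\subsection{Product formulas}\label{S2.1}
We follow the notation of \cite{GS1}. Thus $J$ and $\widetilde J$ are the Jack functions $P$ and $Q$ of \cite[Chapter VI.10]{Mac} with $\alpha=1/\theta$. The specialization $1^n$ sets $n$ variables to $1$ and the rest to $0$. The specialization $\rr_s$ sends the first power sum to $s$ and the others to $0$. For $\lambda\in\Y^n$ put
$$\ell_i=\lambda_i+\theta(n-i),\qquad\text{so that }\ \ell_i-\ell_{i+1}\geq\theta\ \text{ and }\ \ell_n\geq0.$$
With $\phi(y)=\Gamma(y+1)/\Gamma(y+\theta)$ and $\mu\prec\lambda$, one has
\begin{align}
J_\lambda(1^n)&=\prod_{i=1}^n\frac{\Gamma(\theta)}{\Gamma(i\theta)}\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)},\label{J1}\\
\widetilde J_\lambda(\rr_s)&=\prod_{i=1}^n\frac{(\theta s)^{\lambda_i}}{\Gamma(\ell_i+1)}\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)}{\Gamma(\ell_i-\ell_j+1-\theta)},\label{J2}\\
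J_{\lambda/\mu}(1)&=\prod_{1\leq i\leq j\leq n-1}\frac{\phi(\mu_i-\mu_j+\theta(j-i))\,\phi(\lambda_i-\lambda_{j+1}+\theta(j-i))}{\phi(\mu_i-\lambda_{j+1}+\theta(j-i))\,\phi(\lambda_i-\mu_j+\theta(j-i))},\label{J3}
\end{align}
and $\widetilde J_{(\lambda+e_1)/\lambda}(\rr_1)=\theta$. These are the hook, branching and Pieri formulas of \cite[Chapter VI]{Mac} (see also \cite[Section 2]{GS1}), with the products over boxes written row by row as gamma functions.

We will need the effect of adding $1$ to $\lambda_1$ in each of them. Since $\Gamma(y+1)=y\Gamma(y)$,
\begin{align}
A(\lambda)&:=\frac{J_{\lambda+e_1}(1^n)}{J_\lambda(1^n)}=\prod_{j=2}^n\left(1+\frac{\theta}{\ell_1-\ell_j}\right),\label{DefA}\\
B_s(\lambda)&:=\frac{\widetilde J_{\lambda+e_1}(\rr_s)}{\widetilde J_\lambda(\rr_s)}=\frac{\theta s}{\ell_1+1}\prod_{j=2}^n\left(1+\frac{\theta}{\ell_1-\ell_j+1-\theta}\right),\label{DefB}\\
C(\lambda,\mu)&:=\frac{J_{(\lambda+e_1)/\mu}(1)}{J_{\lambda/\mu}(1)}=\prod_{j=1}^{n-1}\frac{h(\lambda_1-\mu_j+\theta(j-1))}{h(\lambda_1-\lambda_{j+1}+\theta(j-1))}.\label{DefC}
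\end{align}
In particular, the clock of $X_1^n$ has rate $\theta\,C(X^n,X^{n-1})$.

\subsection{Jack measures and dynamics}\label{S2.2}
The rates (\ref{rates}) come from the construction of Diaconis and Fill \cite{DF}, which is designed to produce the following two properties.

\begin{proposition}[{\cite[Section 2.3]{GS1}}]\label{Struct}
Let $\theta>0$, $s>0$ and $1\leq n\leq N$.
\begin{enumerate}
\item The probability that $X(s;N)$ equals $\lambda^1\prec\cdots\prec\lambda^N$ is
\begin{equation}\label{Multi}
e^{-\theta sN}\,\widetilde J_{\lambda^N}(\rr_s)\prod_{j=1}^NJ_{\lambda^j/\lambda^{j-1}}(1),
\end{equation}
and the row $X^n(s;N)$ has law $\JM_{1^n;\rr_s}(\lambda)=e^{-\theta sn}J_\lambda(1^n)\widetilde J_\lambda(\rr_s)$.
\item The row $X^n(\cdot\,;N)$ is by itself a Markov chain. It jumps from $\lambda$ to $\lambda+e_i\in\Y^n$ at rate $\widetilde J_{(\lambda+e_i)/\lambda}(\rr_1)\,J_{\lambda+e_i}(1^n)/J_\lambda(1^n)$.
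\end{enumerate}
\end{proposition}

By the definition of the dynamics, the rows $1,\dots,n$ form a copy of $X(\cdot\,;n)$, and they influence the higher rows only through the trajectory of row $n$. Hence $(X^n,\dots,X^N)$ is a Markov chain too. Its bottom row has the rates in (2), while the other rates and the pushing rule are unchanged. In this chain the clock of $X_1^n$ has rate $\theta A(X^n)$.

\section{Fixed time limit}\label{S3}
Here we prove Theorem \ref{T1}. For the rest of the paper $s_N/N\to t$, and limits are taken as $N\to\infty$ unless we say otherwise.

\subsection{Preliminaries for Theorem \ref{T1}}\label{S3.1}
Both theorems rest on the asymptotics of the three ratios $A$, $B_s$ and $C$. The first two are covered by the next proposition, which is proved in Section \ref{S5}.

\begin{proposition}\label{Key}
If $\lambda$ has law $\JM_{1^N;\rr_{s_N}}$, then
$$\E\left|A(\lambda)-p^{-1}\right|\to0,\qquad \E\left|B_{s_N}(\lambda)-p\right|\to0,\qquad \E\left[\frac1{\ell_1-\ell_2}\right]\to0.$$
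\end{proposition}

The third ratio is controlled by interlacing alone.

\begin{lemma}\label{Inter}
If $n\geq2$, $\lambda\in\Y^n$ and $\mu\prec\lambda$, then
$$\left|C(\lambda,\mu)-h(\lambda_1-\mu_1)\right|\leq\frac{|\theta^2-1|}{\ell_1-\ell_2}.$$
In particular, $C$ is bounded by a constant that depends only on $\theta$.
\end{lemma}

\begin{proof}
Put $y_{2j-1}=\lambda_1-\mu_j+\theta(j-1)$ and $y_{2j}=\lambda_1-\lambda_{j+1}+\theta(j-1)$. Interlacing gives $0\leq y_1\leq y_2\leq\cdots\leq y_{2n-2}$. On $[0,\infty)$ the function $\log h$ has constant sign and non-increasing absolute value. So the alternating sum
$$\log\frac{h(y_1)}{C(\lambda,\mu)}=\log h(y_2)-\log h(y_3)+\cdots+\log h(y_{2n-2})$$
lies between $0$ and $\log h(y_2)$. Consequently
$$|C(\lambda,\mu)-h(y_1)|\leq h(y_1)\left|1-\frac1{h(y_2)}\right|\leq(1+\theta)\,\frac{|\theta-1|}{y_2+\theta}.$$
It remains to note that $y_2+\theta=\ell_1-\ell_2\geq\theta$.
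\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S3.2}
All variables in this proof are taken at time $s_N$. Let $\mathcal{E}_N$ be any event determined by the rows $1,\dots,N-1$, and set $\nu_N(m)=\PP(\{G_1^N=m\}\cap\mathcal{E}_N)$. We claim that for each $m\geq0$
\begin{equation}\label{Claim}
\nu_N(m)=\pi(m)\,\PP(\mathcal{E}_N)+o(1).
\end{equation}
The theorem follows from (\ref{Claim}) by induction on $k$. Indeed, one takes $\mathcal{E}_N=\{G_2^N=m_2,\dots,G_k^N=m_k\}$ and uses that the first $N-1$ rows form a copy of $X(\cdot\,;N-1)$, with $s_N/(N-1)\to t$.

Adding $1$ to $X_1^N$ maps the arrays in $\{G_1^N=m\}\cap\mathcal{E}_N$ bijectively onto those in $\{G_1^N=m+1\}\cap\mathcal{E}_N$. It multiplies the weight (\ref{Multi}) by $R=B_{s_N}(X^N)\,C(X^N,X^{N-1})$. Thus $\nu_N(m+1)=\E[R\,\mathbf{1}_{\{G_1^N=m\}\cap\mathcal{E}_N}]$, and
\begin{equation}\label{Rec}
\sum_{m\geq0}\left|\nu_N(m+1)-p\,h(m)\,\nu_N(m)\right|\leq\E\left|R-p\,h(G_1^N)\right|\to0
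\end{equation}
by Proposition \ref{Key} and Lemma \ref{Inter}. Since $\pi$ solves the same recursion exactly, for each fixed $m$
\begin{equation}\label{Ratio}
\nu_N(m)=\pi(m)\,\frac{\nu_N(0)}{\pi(0)}+o(1).
\end{equation}

The recursion also prevents mass from escaping. Fix $\rho\in(p,1)$ and let $M$ be so large that $p\,h(m)\leq\rho$ for $m\geq M$. Then (\ref{Rec}) gives $\sum_{m>M}\nu_N(m)\leq\rho\sum_{m\geq M}\nu_N(m)+o(1)$, and so
$$(1-\rho)\limsup_{N\to\infty}\sum_{m>M}\nu_N(m)\leq\limsup_{N\to\infty}\nu_N(M)\leq\frac{\pi(M)}{\pi(0)}.$$
The right side tends to $0$ as $M\to\infty$. We may therefore sum (\ref{Ratio}) over all $m$, which yields $\PP(\mathcal{E}_N)=\nu_N(0)/\pi(0)+o(1)$. Substituting this into (\ref{Ratio}) proves (\ref{Claim}). \qed

\section{Dynamic limit}\label{S4}
In this section we compare the jump rates of the gaps with those of $Q$, and then couple the two processes.

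\subsection{Preliminaries for Theorem \ref{T2}}\label{S4.1}
Let $\Xi(v)=(X^{N-k},\dots,X^N)(s_N+v)$, which is a Markov chain by Section \ref{S2.2}. For a state $\xi=(\xi^{N-k},\dots,\xi^N)$ let $G(\xi)$ be its vector of gaps. Only the clocks of the $k+1$ rightmost particles can change $G(\xi)$. We call a ring of the clock of $\xi_1^{N-i+1}$ the \emph{$i$-th move}. By the pushing rule it turns $G(\xi)$ into $\Phi_i(G(\xi))$, and its rate is
$$r_i^N(\xi)=\theta\,C(\xi^{N-i+1},\xi^{N-i})\quad\text{for }1\leq i\leq k,\qquad r_{k+1}^N(\xi)=\theta A(\xi^{N-k}).$$
Define
$$\delta_N(v)=\sum_{i=1}^{k+1}\E\left|r_i^N(\Xi(v))-r_i\big(G(\Xi(v))\big)\right|.$$
For any sequence $v_N\in[0,T]$ we have $(s_N+v_N)/(N-i+1)\to t$, so Proposition \ref{Key} applies to each row of $\Xi(v_N)$. Together with Lemma \ref{Inter} it gives $\delta_N(v_N)\to0$. As the sequence was arbitrary,
\begin{equation}\label{Delta}
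\sup_{v\in[0,T]}\delta_N(v)\to0.
\end{equation}

\subsection{Proof of Theorem \ref{T2}}\label{S4.2}
On a discrete space, convergence in law is convergence in total variation. By Theorem \ref{T1} we can thus couple the initial states so that $\PP(G(\Xi(0))\neq Q(0))\to0$.

Let the pair $(\Xi,Q)$ evolve as follows. In the state $(\xi,q)$ the two chains make their $i$-th moves together at rate $\min(r_i^N(\xi),r_i(q))$. The chain with the larger rate makes its $i$-th move alone at rate $|r_i^N(\xi)-r_i(q)|$. All other transitions of $\Xi$ keep their rates and leave $Q$ in place. Each component then has the required law.

Let $\sigma$ be the first time at which $G(\Xi)\neq Q$. Equality can only be broken by an $i$-th move that one chain makes alone. Hence
$$\PP(0<\sigma\leq T)\leq\E\int_0^{T\wedge\sigma}\sum_{i=1}^{k+1}\left|r_i^N(\Xi(v))-r_i(Q(v))\right|dv\leq\int_0^T\delta_N(v)\,dv,$$
where we used that $Q(v)=G(\Xi(v))$ for $v<\sigma$. By (\ref{Delta}) we get $\PP(\sigma\leq T)\to0$, which is the first assertion. The second follows because two paths that agree on $[0,T]$ are within distance $e^{-T}$ in the Skorohod metric of \cite[Section 3.5]{EK}. \qed

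\section{Edge asymptotics for $\JM_{1^N;\rr_s}$}\label{S5}
It remains to prove Proposition \ref{Key}. We abbreviate $s=s_N$ and $\JM=\JM_{1^N;\rr_s}$, let $\lambda$ have law $\JM$, and put $\tau=N/s$, so that $\tau\to1/t$. For positive sequences, $\alpha_N\sim\beta_N$ means $\alpha_N/\beta_N\to1$.

\subsection{Summation by parts}\label{S5.1}
For $\lambda\in\Y^N$ and $1\leq i\leq N$ define
$$a_i(\lambda)=\prod_{j\neq i}\left(1+\frac\theta{\ell_i-\ell_j}\right),\qquad b_i(\lambda)=\frac{\ell_i}{\theta s}\prod_{j\neq i}\left(1-\frac\theta{\ell_i-\ell_j}\right).$$
Both are non-negative, because $|\ell_i-\ell_j|\geq\theta$. If $\lambda+e_i\notin\Y^N$, then $\ell_{i-1}-\ell_i=\theta$ and $a_i(\lambda)=0$. If $\lambda-e_i\notin\Y^N$, then $\ell_i-\ell_{i+1}=\theta$ or $\ell_i=0$, and $b_i(\lambda)=0$.

\begin{lemma}\label{SBP}
For every $i$ and every $f:\Y^N\to[0,\infty)$, extended by $0$ outside $\Y^N$,
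$$\E\left[a_i(\lambda)f(\lambda+e_i)\right]=\E\left[b_i(\lambda)f(\lambda)\right].$$
\end{lemma}

\begin{proof}
If $\lambda$ and $\lambda+e_i$ both lie in $\Y^N$, then (\ref{J1}) and (\ref{J2}) give
$$\frac{\JM(\lambda+e_i)}{\JM(\lambda)}=\frac{\theta s}{\ell_i+1}\prod_{j\neq i}\frac{(\ell_i-\ell_j+\theta)(\ell_i-\ell_j+1)}{(\ell_i-\ell_j)(\ell_i-\ell_j+1-\theta)}=\frac{a_i(\lambda)}{b_i(\lambda+e_i)}.$$
Clear the denominators, multiply by $f(\lambda+e_i)$ and sum over all such $\lambda$. The terms missing from the two expectations are those in which $a_i$ or $b_i$ vanishes.
\end{proof}

For real $z>\ell_1$ consider the positive quantities
$$U=\prod_{j=1}^N\left(1+\frac\theta{z-\ell_j}\right),\qquad Y=U-1,\qquad V=-\frac{\partial U}{\partial z},\qquad x=\frac{z+\theta}{\theta s}.$$
They are tied to $a_i$ and $b_i$ by the partial fraction expansions
\begin{equation}\label{PF1}
\sum_{i=1}^N\frac{\theta a_i}{z-\ell_i}=Y,\qquad\qquad \sum_{i=1}^N\frac{\theta b_i}{z+\theta-\ell_i}=\frac{xY}U-\tau.
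\end{equation}
Indeed, in each identity the two sides are rational functions of $z$ that vanish at infinity and have the same simple poles and residues. For the second one, use $Y/U=1-\prod_j\big(1-\frac{\theta}{z+\theta-\ell_j}\big)$. Differentiating in $z$, we also get
\begin{equation}\label{PF2}
\sum_{i=1}^N\frac{\theta a_i}{(z-\ell_i)^2}=V,\qquad\qquad \sum_{i=1}^N\frac{\theta b_i}{(z+\theta-\ell_i)^2}=\frac{xV}{U^2}-\frac Y{\theta sU}.
\end{equation}

\subsection{Loop equations at a random point}\label{S5.2}
From now on we take
$$z=\ell_1+K,\qquad K=N^{1/3},$$
so that $z,U,Y,V,x$ are functions of $\lambda$ alone. All that matters about $K$ is that $K\to\infty$ and $K^2/N\to0$.

Call a sequence of functions $g=g_N:\Y^N\to(0,\infty)$ \emph{slow} if $g(\lambda+e_i)/g(\lambda)\to1$, uniformly over all $i$ and $\lambda$ with $\lambda,\lambda+e_i\in\Y^N$. The sum, product and quotient of two slow functions are slow. A slow function has finite expectation for large $N$, since then $g(\lambda)\leq2^{\lambda_1+\cdots+\lambda_N}g(0)$, while $\JM(\lambda)$ decays faster than exponentially by (\ref{J1}) and (\ref{J2}).

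\begin{lemma}\label{Slow}
The functions $x,Y,U,V$ are slow, and so is $z-\ell_j$, uniformly in $j$.
\end{lemma}

\begin{proof}
The numbers $z+\theta$ and $z-\ell_j$ are at least $K$, and they change by at most $1$ when $\lambda$ becomes $\lambda+e_i$. This settles $x$ and $z-\ell_j$.

For $Y$ and $V$ we make the change in two steps, during which all $z-\ell_j$ stay at least $K$. First, if $i=1$, increase $z$ by $1$ with the $\ell_j$ fixed. This multiplies $Y$ and $V$ by $1+O(1/K)$, since the sums for them in (\ref{PF1}) and (\ref{PF2}) have non-negative terms. Second, increase $\ell_i$ by $1$ with $z$ fixed. In terms of $w_j=\theta/(z-\ell_j)$ we have
$$Y=\prod_j(1+w_j)-1,\qquad V=\frac1\theta\sum_jw_j^2\prod_{m\neq j}(1+w_m).$$
These are polynomials in $w_i$ of degree at most $2$ with non-negative coefficients. The second step multiplies $w_i$ by $1+O(1/K)$ and fixes the other $w_j$, so it multiplies $Y$ and $V$ by $1+O(1/K)$ as well. Finally, $U=1+Y$.
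\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{Loop}
For every slow $g$,
\begin{align}
\E\left[g\,xY/U\right]&\sim\E\left[g\,(Y+\tau)\right],\label{L1}\\
\E\left[g\,x\right]&\sim\E\left[g\,U^2\right].\label{L2}
\end{align}
\end{lemma}

\begin{proof}
Let $m\in\{1,2\}$ and $f_i=\theta g/(z-\ell_i)^m$. Uniformly in $i$ and $\lambda$, we have $f_i(\lambda+e_i)=(1+o(1))f_i(\lambda)$ whenever $a_i(\lambda)\neq0$, and also $z-\ell_i=(1+o(1))(z+\theta-\ell_i)$. Apply Lemma \ref{SBP} to $f_i$ and sum over $i$. All terms are non-negative, so the uniform relative errors pass through the sum and the expectation:
\begin{equation}\label{Lm}
\E\left[g\sum_{i=1}^N\frac{\theta a_i}{(z-\ell_i)^m}\right]\sim\E\left[g\sum_{i=1}^N\frac{\theta b_i}{(z+\theta-\ell_i)^m}\right].
\end{equation}
For $m=1$, insert (\ref{PF1}) and add $\tau\,\E[g]$ to both sides. This gives (\ref{L1}).

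For $m=2$, use (\ref{Lm}) with the slow function $gU^2/V$ in place of $g$, and insert (\ref{PF2}). The result is
\begin{equation}\label{L3}
\E\left[g\,U^2\right]\sim\E\left[g\left(x-\frac{YU}{\theta sV}\right)\right].
\end{equation}
Because $z$ is close to $\ell_1$, the first term of the logarithmic derivative of $U$ gives
$$\frac VU=\sum_{j=1}^N\frac{\theta}{(z-\ell_j)(z+\theta-\ell_j)}\geq\frac\theta{K(K+\theta)},\qquad\text{whence}\qquad 0\leq\frac{YU}{\theta sV}\leq\frac{K(K+\theta)}{\theta^2s}\,U^2.$$
Since $K^2/s\to0$, the subtracted term in (\ref{L3}) contributes $o(\E[gU^2])$, and (\ref{L2}) follows.
\end{proof}

We now solve the two equations for $U$ and $x$.

\begin{lemma}\label{Solve}
We have $U\to p^{-1}$ in $L^4$ and $x\to p^{-2}$ in $L^2$.
\end{lemma}

\begin{proof}
Let $m\in\{0,2\}$. Take $g=Y^m$ in (\ref{L1}) and $g=Y^{m+1}/U$ in (\ref{L2}). The left sides coincide, and $U=1+Y$, so
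$$\E\left[Y^{m+1}+Y^{m+2}\right]\sim\E\left[Y^{m+1}+\tau Y^m\right].$$
As $Y^m$ and $Y^{m+1}$ are at most $1+Y^{m+2}$, this implies
$$\E\left[Y^{m+2}\right]=\tau\,\E\left[Y^m\right]+o\left(1+\E\left[Y^{m+2}\right]\right).$$
The case $m=0$ shows that $\E[Y^2]\to t^{-1}$, and then the case $m=2$ shows that $\E[Y^4]\to t^{-2}$. Since $p^{-1}=1+t^{-1/2}$ and $Y>0$,
$$\E\left[(U-p^{-1})^4\right]=\E\left[(Y-t^{-1/2})^4\right]\leq\E\left[(Y^2-t^{-1})^2\right]\to0.$$
Finally, (\ref{L2}) with $g=1$, $g=x$ and $g=U^2$ gives
$$\E[x]\sim\E[U^2]\to p^{-2},\qquad \E[x^2]\sim\E[xU^2]\sim\E[U^4]\to p^{-4}.$$
Hence $\E[(x-p^{-2})^2]\to0$.
\end{proof}

\begin{remark}
The statement about $x$ says that $\ell_1/N\to\theta(1+\sqrt t)^2$ in $L^2$. In particular, we have proved the convergence that is taken as an input in \cite[Theorem 5.4]{DL}.
\end{remark}

\subsection{Proof of Proposition \ref{Key}}\label{S5.3}
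Write $A=A(\lambda)$ and $B=B_s(\lambda)$, and set
$$\widetilde A=\frac{\ell_1+1}{\theta s}\,B,\qquad W=\frac{U}{1+\theta/K}=\prod_{j=2}^N\left(1+\frac\theta{\ell_1-\ell_j+K}\right).$$
By Lemma \ref{Solve}, $W\to p^{-1}$ in $L^2$. Comparing $W$ factor by factor with (\ref{DefA}) and (\ref{DefB}), and using $K\geq1$, we see that $A\geq W\geq1$ and $\widetilde A\geq W$. On the other hand $AB=\JM(\lambda+e_1)/\JM(\lambda)$, so that
$$\E[A\widetilde A]=\sum_{\lambda\in\Y^N}\frac{\ell_1+1}{\theta s}\,\JM(\lambda+e_1)\leq\E\left[\frac{\ell_1}{\theta s}\right]\leq\E[x].$$
Since $A\widetilde A-W^2=(A-W)\widetilde A+(\widetilde A-W)W$, Lemma \ref{Solve} now gives
$$\E|A-W|+\E|\widetilde A-W|\leq\E[A\widetilde A-W^2]\leq\E[x]-\E[W^2]\to0.$$
Thus $A$ and $\widetilde A$ both converge to $p^{-1}$ in $L^1$.

The factor $\theta s/(\ell_1+1)$ is uniformly bounded, because $\ell_1\geq\theta(N-1)$, and it tends to $p^2$ in probability by Lemma \ref{Solve}. Multiplying $\widetilde A$ by it, we get $B\to p$ in $L^1$.

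Lastly, each factor of $A$ is at least the corresponding factor of $W$, which is at least $1$. Keeping only the difference of the factors with $j=2$, we find
$$A-W\geq\frac\theta{\ell_1-\ell_2}-\frac\theta{\ell_1-\ell_2+K}\geq\frac\theta{\ell_1-\ell_2}-\frac\theta K.$$
Taking expectations shows that $\E[1/(\ell_1-\ell_2)]\to0$. \qed

\end{document}
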